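\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\bi}{\mathbf i}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vep}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}

\title{\bf Ghirlanda--Guerra identities under general disorder without the Parisi formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Y.-T.~Chen's theorem that the Ghirlanda--Guerra identities hold in the unperturbed mixed $p$-spin models whenever the couplings are i.i.d., centered and of finite variance. Odd interactions and an external field are allowed. The original proof rests on the Parisi formula, on its differentiability, and on universality of the free energy. We replace all three by one Guerra--Toninelli interpolation in which the blocks are held at two different temperatures.

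\medskip
\noindent\emph{Keywords:} Mixed $p$-spin models; Ghirlanda--Guerra identities; universality; Guerra--Toninelli interpolation

\medskip
\noindent\emph{Mathematics Subject Classification:} 82D30, 60K35, 82B44
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the Ghirlanda--Guerra identities \cite{GG} in mean-field spin glasses with non-Gaussian couplings. Y.-T.~Chen \cite[Theorem~2.1]{Chen} proved that they hold at every temperature, with no perturbation of the Hamiltonian, as soon as the couplings have mean zero and finite variance. His proof depends on the full solution of the Gaussian model. We show that the theorem has an elementary proof.

The models are as follows. Let $\xi_\bi$, for $\bi\in\{1,\dots,N\}^q$ and $q\ge2$, be independent copies of a random variable $\xi$ with $\E\xi=0$ and $\E\xi^2=1$. For $\sigma\in\Sigma_N=\{-1,1\}^N$, write $\sigma_\bi=\sigma_{i_1}\cdots\sigma_{i_q}$. Given real temperature parameters $\beta=(\beta_q)_{q\ge2}$ with $\|\beta\|^2=\sum_q\beta_q^2<\infty$, put
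\[
X_q(\sigma)=\frac1{N^{(q-1)/2}}\sum_{\bi\in\{1,\dots,N\}^q}\xi_\bi\sigma_\bi,
\qquad
X_\beta(\sigma)=\sum_{q\ge2}\beta_qX_q(\sigma).
\]
The series converges almost surely and in $L^2$. The mixed $p$-spin Hamiltonian with external field $h\in\R$ and its expected free-energy density are
\begin{equation}\label{def:H}
H_N(\sigma)=X_\beta(\sigma)+h\sum_{i=1}^N\sigma_i,
\qquad
\Phi_N(\beta)=\frac1N\E\log\sum_{\sigma\in\Sigma_N}e^{H_N(\sigma)}.
\end{equation}
Brackets $\la\,\cdot\,\ra$ denote the average over independent samples $\sigma^1,\sigma^2,\dots$ from the Gibbs measure, which is proportional to $e^{H_N}$. The overlaps are $R_{\ell,\ell'}=N^{-1}\sum_i\sigma_i^\ell\sigma_i^{\ell'}$. The covariance of $X_\beta$ at two configurations with overlap $r$ is $N\theta_\beta(r)$, where
\[
\theta_\beta(r)=\sum_{q\ge2}\beta_q^2r^q,\qquad -1\le r\le1.
\]

The identities come from integration by parts and self-averaging of the energy $X_p/N$. For Gaussian couplings, Chatterjee \cite{Cha09} and Panchenko \cite{P10} showed that self-averaging holds wherever the limiting free energy is differentiable, and Auffinger and W.-K.~Chen \cite{AC} gave a proof by exponential moments. The difficulty is therefore to exclude a first-order transition at \emph{every} $\beta$. In \cite{Chen} this takes three results: universality of the free energy \cite{CH,Cha05}, the Parisi formula \cite{Guerra,T06,P14}, and the differentiability of that formula \cite{T06b,P08}. The proof of the Parisi formula for general mixtures in \cite{P14} relies in turn on ultrametricity \cite{P13}, Ruelle probability cascades, the cavity method and Talagrand's positivity principle.

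A more recent method uses the Brascamp--Lieb inequality for Gaussian models with a transitive symmetry group \cite{AL}. Without an external field, it leads to concavity of the free energy in the squared inverse temperature \cite[Remark~5.6]{CHI}, and hence to differentiability. A field destroys the symmetry. In \cite{BM,CHI,CCM} the field is handled by fixing the magnetization and optimizing over it at the end, a step that does not by itself preserve differentiability.

Our proof excludes a first-order transition without computing the free energy. We cut a large system into blocks, and give half of them the parameters $\beta+\gamma$ and the other half $\beta-\gamma$. The Guerra--Toninelli interpolation \cite{GT} then has an error term of first order in $\gamma$, but this term is proportional to a difference of block overlaps. The usual convexity gain is quadratic in the same difference. Completing the square leaves an error of second order:
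\begin{equation}\label{eq:intro}
\limsup_{N\to\infty}\big[\Phi_N(\beta+\gamma)+\Phi_N(\beta-\gamma)-2\Phi_N(\beta)\big]\le5\|\gamma\|^2.
\end{equation}
The identities follow quickly from this bound. We work with the given couplings throughout, so no comparison with a Gaussian model is needed. Apart from textbook analysis, the only result we quote is the Efron--Stein inequality.

The derivation of \eqref{eq:intro} is the contribution of this paper. Obtaining concavity by joining unequal subsystems is a classical idea \cite{Ruelle}, but we have not found it used in this way for the temperature parameters of a spin glass. The other ingredients are known, and we prove them in the form we need. Lemma~\ref{lem:GG} adapts the exponential-moment argument of \cite{AC}. Proposition~\ref{prop:pos} is Talagrand's positivity principle \cite[Section~6.6]{T03}, proved along the lines of \cite{P07} and \cite[Chapters~2 and~3]{Pbook}. Proposition~\ref{prop:IBP} is the approximate integration by parts of \cite{CH,Cha05,Chen}. We do not revisit the applications of the identities to spin distributions in \cite{Chen}.

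\paragraph{Organization of the paper.}
Section~\ref{sec:GG} states the theorem and reduces it to \eqref{eq:intro}, which is proved in Section~\ref{sec:semi}. Section~\ref{sec:pos} proves positivity of overlaps, needed only when odd interactions are present. Section~\ref{sec:IBP} contains the integration by parts. The logical order is Proposition~\ref{prop:IBP}, Lemma~\ref{lem:GG}, Proposition~\ref{prop:pos}, Proposition~\ref{prop:semi}, Theorem~\ref{thm:main}.

\section{The Ghirlanda--Guerra identities under general disorder}\label{sec:GG}

The following is \cite[Theorem~2.1]{Chen}, with the assumption $\sum_q2^q\beta_q^2<\infty$ weakened to $\|\beta\|<\infty$.

\begin{thm}\label{thm:main}
In the model \eqref{def:H}, let the couplings be i.i.d.\ with mean zero and any finite positive variance. Let $h\in\R$ and $\|\beta\|<\infty$. If $p\ge2$ and $\beta_p\ne0$, then for every $n\ge1$,
\begin{equation}\label{eq:GG}
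\sup_{F:\Sigma_N^n\to[-1,1]}\left|\E\la R_{1,n+1}^pF\ra-\frac1n\E\la R_{1,2}^p\ra\,\E\la F\ra-\frac1n\sum_{\ell=2}^n\E\la R_{1,\ell}^pF\ra\right|
\end{equation}
tends to zero as $N\to\infty$.
\end{thm}

The variance can be absorbed into $\beta$, so we keep $\E\xi^2=1$. It will be useful to replace the external field by an arbitrary deterministic function $K:\Sigma_N\to\R$. For the Hamiltonian $K+X_\beta$, let $Z_K(\beta)$ be the partition function, let $\Phi_{N,K}(\beta)=N^{-1}\E\log Z_K(\beta)$, and let $\Gamma^{p,n}_{N,K}(\beta)$ be the quantity \eqref{eq:GG}. With $e_p$ the $p$-th coordinate vector, set
\[
D^{p,\delta}_{N,K}(\beta)=\Phi_{N,K}(\beta+\delta e_p)+\Phi_{N,K}(\beta-\delta e_p)-2\Phi_{N,K}(\beta).
\]
Errors due to non-Gaussian couplings are measured by
\[
\omega(c)=\E\big[(1+\xi^2)\min\{1,c|\xi|\}\big],\qquad c\ge0.
\]
This function is nondecreasing and at most $2$. By dominated convergence, $\omega(c)\to0$ as $c\to0$.

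\begin{lem}\label{lem:GG}
For all $N,K,\beta,p,n$ and $\delta>0$,
\[
|\beta_p|\,\Gamma^{p,n}_{N,K}(\beta)\le\frac{D^{p,\delta}_{N,K}(\beta)}{\delta}
+\frac{8(\|\beta\|+\delta)+2}{\delta\sqrt N}+16n^2\|\beta\|\,\omega\Big(\frac{\|\beta\|}{\sqrt N}\Big).
\]
\end{lem}

\begin{proof}[\bf Proof]
Write $D=D^{p,\delta}_{N,K}(\beta)$, and let $\la\,\cdot\,\ra$ refer to $K+X_\beta$.

\step{1} We first bound the fluctuations of the energy. The Efron--Stein inequality \cite[Theorem~3.1]{BLM} states that a square-integrable function $V$ of independent variables satisfies $\operatorname{Var}V\le\frac12\sum_e\E(V-V_e)^2$, where $V_e$ is obtained by resampling the $e$-th variable. The function $\log Z_K(\beta)$ is $|\beta_q|N^{-(q-1)/2}$-Lipschitz in each coupling of order $q$. Hence
\begin{equation}\label{eq:ES}
\operatorname{Var}\log Z_K(\beta)\le N\|\beta\|^2,
\end{equation}
first for finite mixtures and then in general by $L^2$ convergence.

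Put $c=[\Phi_{N,K}(\beta+\delta e_p)-\Phi_{N,K}(\beta-\delta e_p)]/(2\delta)$ and $W=X_p/N-c$. The two random variables
\[
U_\pm=\frac1N\log\la e^{\pm\delta NW}\ra=\frac1N\log\frac{Z_K(\beta\pm\delta e_p)}{Z_K(\beta)}\mp\delta c
\]
both have mean $D/2$, and $\E|U_\pm-D/2|\le2(\|\beta\|+\delta)/\sqrt N$ by \eqref{eq:ES}. Jensen's inequality and $e^{|y|}\le e^y+e^{-y}$ give $\delta\la|W|\ra\le\max\{U_+,U_-\}+N^{-1}\log2$. Therefore
\begin{equation}\label{eq:energy}
\delta\,\E\la|W|\ra\le\frac D2+\frac{4(\|\beta\|+\delta)+1}{\sqrt N}.
\end{equation}

\step{2} For $F:\Sigma_N^n\to[-1,1]$, the difference
\[
\frac1N\E\la X_p(\sigma^1)F\ra-\frac1N\E\la X_p\ra\,\E\la F\ra=\E\la W(\sigma^1)F\ra-\E\la W\ra\,\E\la F\ra
\]
is at most $2\E\la|W|\ra$ in absolute value. Apply the integration by parts \eqref{eq:IBP} to both terms on the left. Since $R_{1,1}=1$, this difference equals
\[
\beta_p\left(\sum_{\ell=2}^n\E\la R_{1,\ell}^pF\ra-n\E\la R_{1,n+1}^pF\ra+\E\la R_{1,2}^p\ra\,\E\la F\ra\right)
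\]
up to an error of at most $16n^2|\beta_p|\,\omega(\|\beta\|/\sqrt N)$. The expression in parentheses is $-n$ times the one inside \eqref{eq:GG}, so the lemma follows from \eqref{eq:energy}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Take $K(\sigma)=h\sum_i\sigma_i$. Proposition~\ref{prop:semi} below, with $\gamma=\delta e_p$, gives $\limsup_ND^{p,\delta}_{N,K}(\beta)\le5\delta^2$. By Lemma~\ref{lem:GG},
\[
|\beta_p|\limsup_{N\to\infty}\Gamma^{p,n}_{N,K}(\beta)\le5\delta.
\]
Since $\beta_p\ne0$, letting $\delta\to0$ proves the theorem.
\end{proof}

\section{Semiconcavity of free-energy densities}\label{sec:semi}

The sequence $\Phi_N(\beta)$ is bounded by \eqref{eq:cost}, so the next proposition implies \eqref{eq:intro}.

\begin{prop}\label{prop:semi}
For all square-summable sequences $\beta$ and $\gamma$,
\[
\limsup_{N\to\infty}\big[\Phi_N(\beta+\gamma)+\Phi_N(\beta-\gamma)\big]\le2\liminf_{M\to\infty}\Phi_M(\beta)+5\|\gamma\|^2.
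\]
\end{prop}

\begin{proof}[\bf Proof]
Put $L=\|\beta\|+\|\gamma\|$.

\step{1} The key inequality is
\begin{equation}\label{eq:key}
\theta_\beta\Big(\frac{a+b}2\Big)\le\frac{\theta_{\beta+\gamma}(a)+\theta_{\beta-\gamma}(b)}2+4\|\gamma\|^2,\qquad a,b\in[0,1].
\end{equation}
To prove it, fix $q\ge2$ and put $u=a^{q/2}$, $v=b^{q/2}$. Convexity of $r^{q/2}$ gives $(\frac{a+b}2)^q\le(\frac{u+v}2)^2$. Moreover,
\begin{align*}
&2(\beta_q+\gamma_q)^2u^2+2(\beta_q-\gamma_q)^2v^2-\beta_q^2(u+v)^2\\
&\qquad=\beta_q^2(u-v)^2+4\beta_q\gamma_q(u-v)(u+v)+2\gamma_q^2(u^2+v^2)\\
&\qquad\ge\beta_q^2(u-v)^2-8|\gamma_q|\,|\beta_q(u-v)|\ \ge\ -16\gamma_q^2.
\end{align*}
Dividing by $4$ and summing over $q$ gives \eqref{eq:key}.

\step{2} We set up the interpolation. Fix $N$ and $\eta\in(0,1]$. For $M\ge2N$, divide $\{1,\dots,M\}$ into $2k$ blocks of size $N$ and fewer than $2N$ remaining sites. Let $\sigma_{[j]}$ be the restriction of $\sigma\in\Sigma_M$ to block $j$, and put $\beta^j=\beta+(-1)^j\gamma$. For $0\le t\le1$, define
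\[
H_t(\sigma)=h\sum_{i=1}^M\sigma_i+\sqrt t\,X_\beta(\sigma)+\sum_{j=1}^{2k}\Big(\sqrt{1-t}\,X^j_{\beta^j}(\sigma_{[j]})+Y^j_{x^j}(\sigma_{[j]})\Big).
\]
Here $X$ is the field over $M$ sites, and $X^j,Y^j$ are copies of the field over $N$ sites. The sequence $x^j=(x^j_q)_{q\ge2}$ is random, with $x^j_q$ uniform on $[0,\eta2^{-q}]$, so that $\|x^j\|\le\eta$. All couplings and all $x^j_q$ are independent, and $\E$ averages over all of them. Let $\varphi(t)=M^{-1}\E\log\sum_\sigma e^{H_t(\sigma)}$, and let $\la\,\cdot\,\ra_t$ be the Gibbs average. For two replicas, write $R$ for their overlap over all $M$ sites and $Q_j$ for their overlap in block $j$.

Single out one term $V$ of $H_t$ that lives on block $j$, and condition on all the other terms. Define $K$ by letting $e^{K(\sigma_{[j]})}$ be the sum of $e^{H_t-V}$ over the spins outside that block. Then $K+V$ has the same partition function as $H_t$, and its Gibbs measure is the marginal on block $j$. Propositions~\ref{prop:pos} and~\ref{prop:IBP} are uniform in $K$, so they apply to each such term.

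The terms $Y^j$ serve only to make the block overlaps nonnegative. With $r^-=\max\{-r,0\}$, Proposition~\ref{prop:pos} gives
\begin{equation}\label{eq:Qpos}
\E\la Q_j^-\ra_t\le\pi_N(\eta),\qquad \lim_{N\to\infty}\pi_N(\eta)=0,
\end{equation}
where $\pi_N(\eta)$ does not depend on $M$, $j$ or $t$. By \eqref{eq:cost}, removing one $Y^j$ lowers $M\varphi(t)$ by an amount between $0$ and $9N\eta^2$. At $t=0$ the blocks decouple, and each remaining site contributes $\log(2\cosh h)>0$. Hence
\begin{equation}\label{eq:ends}
\varphi(0)\ge\frac{kN}M\big[\Phi_N(\beta+\gamma)+\Phi_N(\beta-\gamma)\big],
\qquad
\varphi(1)\le\Phi_M(\beta)+9\eta^2.
\end{equation}

\step{3} We bound $\varphi'$ from below. For $0<t<1$,
\[
2\varphi'(t)=\frac{\E\la X_{\sqrt t\beta}\ra_t}{tM}-\sum_{j=1}^{2k}\frac{\E\la X^j_{\sqrt{1-t}\beta^j}\ra_t}{(1-t)M}.
\]
Apply \eqref{eq:mean} to each term, conditionally on the others. Since $\theta_{s\beta}=s^2\theta_\beta$, $\theta_{\beta^j}(1)\ge\theta_{\beta^j}(Q_j)$ and $N/M\le1/(2k)$, we get
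\[
2\varphi'(t)\ge\E\Big\la\theta_\beta(1)-\theta_\beta(R)-\frac1{2k}\sum_{j=1}^{2k}\big(\theta_{\beta^j}(1)-\theta_{\beta^j}(Q_j)\big)\Big\ra_t-16L^2\omega\Big(\frac L{\sqrt N}\Big).
\]
The terms evaluated at $1$ add up to $-\|\gamma\|^2$. For the other terms, note that
\[
\theta_\beta(R)\le\theta_\beta(|R|)\qquad\text{and}\qquad |R|\le\frac1{2k}\sum_{j=1}^{2k}|Q_j|+\frac{2N}M.
\]
On $[0,1]$, the function $\theta_\beta$ is nondecreasing, convex and uniformly continuous. Pairing consecutive blocks and using \eqref{eq:key}, we find
\[
\theta_\beta(R)\le\frac1k\sum_{m=1}^k\theta_\beta\Big(\frac{|Q_{2m}|+|Q_{2m-1}|}2\Big)+o(1)
\le\frac1{2k}\sum_{j=1}^{2k}\theta_{\beta^j}(|Q_j|)+4\|\gamma\|^2+o(1).
\]
Here $o(1)$ is deterministic, independent of $t$, and tends to zero as $M\to\infty$ with $N$ fixed. Finally, $\theta_{\beta^j}(|r|)\le\theta_{\beta^j}(r)+2L^2r^-$ on $[-1,1]$. By \eqref{eq:Qpos},
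\begin{equation}\label{eq:der}
2\varphi'(t)\ge-5\|\gamma\|^2-2L^2\pi_N(\eta)-16L^2\omega\Big(\frac L{\sqrt N}\Big)-o(1).
\end{equation}

\step{4} Integrate \eqref{eq:der} over $t$, use \eqref{eq:ends}, and let $M\to\infty$. Since $2kN/M\to1$,
\begin{align*}
\Phi_N(\beta+\gamma)+\Phi_N(\beta-\gamma)\le{}&2\liminf_{M\to\infty}\Phi_M(\beta)+5\|\gamma\|^2\\
&+18\eta^2+2L^2\pi_N(\eta)+16L^2\omega\Big(\frac L{\sqrt N}\Big).
\end{align*}
Letting $N\to\infty$ and then $\eta\to0$ proves the proposition.
\end{proof}

\begin{rmk}
If $\beta$ and $\gamma$ have only even terms, then $\theta_{\beta^j}(|r|)=\theta_{\beta^j}(r)$. The terms $Y^j$ and all of Section~\ref{sec:pos} can then be dropped. This covers the Sherrington--Kirkpatrick model in any external field.
\end{rmk}

\begin{rmk}
The case $\gamma=0$ shows that $\lim_N\Phi_N$ exists. The limit is convex, so \eqref{eq:intro} makes it differentiable in every $\beta_p$. Thus the differentiability used in \cite{Chen} is here a by-product of the interpolation.
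\end{rmk}

\section{Positivity of overlaps}\label{sec:pos}

Fix $\eta\in(0,1]$. Let $x=(x_q)_{q\ge2}$ have independent coordinates, independent also of the couplings, with $x_q$ uniform on $[0,\eta2^{-q}]$. Write $\E_x$ for the average over $x$, $\E$ for the average over the couplings, and $\la\,\cdot\,\ra_{K,x}$ for the Gibbs average of $K+X_x$.

\begin{prop}\label{prop:pos}
As $N\to\infty$,
\[
\pi_N(\eta):=\sup_{K:\Sigma_N\to\R}\E_x\E\la R_{1,2}^-\ra_{K,x}\longrightarrow0.
\]
\end{prop}

\begin{proof}[\bf Proof]
Take any sequence of sizes $N\to\infty$ and any functions $K=K_N$. It suffices to find a subsequence along which $\E_x\E\la R_{1,2}^-\ra_{K,x}\to0$.

\step{1} On average over $x$, second differences are automatically small. Fix $q$, $n$ and $\delta\in(0,1]$, and put $a=\eta2^{-q}$. Let $g(s)$ be $\Phi_{N,K}(x)$ with $x_q$ replaced by $s$. By \eqref{eq:cost}, $g$ is $36$-Lipschitz on $[-2,2]$, so
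\begin{align*}
&\int_0^a\big[g(s+\delta)+g(s-\delta)-2g(s)\big]\,ds\\
&\qquad=\int_0^\delta\big[g(a+s)-g(a+s-\delta)-g(s)+g(s-\delta)\big]\,ds\le72\delta^2.
\end{align*}
Since $\|x\|\le1$, Lemma~\ref{lem:GG} gives $\limsup_N\E_x[x_q\Gamma^{q,n}_{N,K}(x)]\le72\delta/a$. As $\delta$ is arbitrary, the limit is zero. We can therefore pass to a subsequence along which, for almost every $x$,
\begin{equation}\label{eq:allGG}
\Gamma^{q,n}_{N,K}(x)\to0\qquad\text{for all }q\ge2\text{ and }n\ge1.
\end{equation}

\step{2} Fix such an $x$. Let $\mathsf P$, with expectation $\mathsf E$, be any weak limit point of the laws of the array $(R_{\ell,\ell'})$ under $\E\la\,\cdot\,\ra_{K,x}$. Under $\mathsf P$, the array is positive semidefinite with unit diagonal, and its law is invariant under finite permutations of the indices. By \eqref{eq:allGG},
\begin{equation}\label{eq:limitGG}
\mathsf E[F\psi(R_{1,n+1})]=\frac1n\mathsf E[F]\,\mathsf E[\psi(R_{1,2})]+\frac1n\sum_{\ell=2}^n\mathsf E[F\psi(R_{1,\ell})]
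\end{equation}
for continuous functions $F$ of $(R_{\ell,\ell'})_{\ell,\ell'\le n}$ and $\psi(r)=r^q$, $q\ge2$. The case $\psi=1$ is trivial. These functions $\psi$ span a dense subspace of $C[-1,1]$ by the Stone--Weierstrass theorem. So \eqref{eq:limitGG} is an equality of measures, and it holds for all bounded measurable $F$ and $\psi$.

Fix $\vep>0$. Put $A_n=\{R_{\ell,\ell'}\le-\vep\text{ for all }1\le\ell<\ell'\le n\}$ and $\alpha=\mathsf P(A_2)$. Taking $F=\mathbf 1_{A_n}$ and $\psi=\mathbf 1_{(-\vep,1]}$ in \eqref{eq:limitGG} and using symmetry, we get
\[
\mathsf P\big(A_n\cap\{R_{\ell,n+1}>-\vep\}\big)=\frac{1-\alpha}n\,\mathsf P(A_n),\qquad 1\le\ell\le n.
\]
A union bound over $\ell$ gives $\mathsf P(A_{n+1})\ge\alpha\,\mathsf P(A_n)$, and so $\mathsf P(A_n)\ge\alpha^{n-1}$. On $A_n$, however,
\[
0\le\sum_{\ell,\ell'\le n}R_{\ell,\ell'}\le n-n(n-1)\vep,
\]
which is impossible for large $n$. Hence $\alpha=0$ for every $\vep>0$, and $R_{1,2}\ge0$ almost surely under every limit point $\mathsf P$. Thus $\E\la R_{1,2}^-\ra_{K,x}\to0$ along our subsequence for almost every $x$. Dominated convergence finishes the proof.
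\end{proof}

\section{Approximate integration by parts}\label{sec:IBP}

\begin{prop}\label{prop:IBP}
Let $K:\Sigma_N\to\R$ be deterministic, and let $\la\,\cdot\,\ra$ be the Gibbs average of $K+X_\beta$. For all $q\ge2$, $n\ge1$ and $F:\Sigma_N^n\to[-1,1]$,
\begin{equation}\label{eq:IBP}
\left|\frac1N\E\la X_q(\sigma^1)F\ra-\beta_q\E\Big\la F\Big(\sum_{\ell=1}^nR_{1,\ell}^q-nR_{1,n+1}^q\Big)\Big\ra\right|\le8n^2|\beta_q|\,\omega\Big(\frac{\|\beta\|}{\sqrt N}\Big).
\end{equation}
Consequently,
\begin{gather}
\left|\frac1N\E\la X_\beta\ra-\E\big\la\theta_\beta(1)-\theta_\beta(R_{1,2})\big\ra\right|\le8\|\beta\|^2\omega\Big(\frac{\|\beta\|}{\sqrt N}\Big),\label{eq:mean}\\
|\partial_{\beta_q}\Phi_{N,K}(\beta)|\le18|\beta_q|,\qquad 0\le\Phi_{N,K}(\beta)-\Phi_{N,K}(0)\le9\|\beta\|^2.\label{eq:cost}
\end{gather}
\end{prop}

\begin{proof}[\bf Proof]
Fix $\bi\in\{1,\dots,N\}^q$ and put $c=\beta_qN^{-(q-1)/2}$, so that $|c|\le\|\beta\|/\sqrt N$. Condition on all couplings except $\xi_\bi$, and let $f(y)$ be the value of $\la\sigma^1_\bi F\ra$ when $\xi_\bi=y$. Then
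\[
f'(y)=c\,\Big\la\sigma^1_\bi F\Big(\sum_{\ell=1}^n\sigma^\ell_\bi-n\sigma^{n+1}_\bi\Big)\Big\ra.
\]
Thus $|f'|\le2n|c|$, and differentiating again gives $|f''|\le4n(n+1)c^2$. It follows that
\[
|f'(y)-f'(0)|\le8n^2|c|\min\{1,|cy|\}.
\]
Since $\E\xi=0$ and $\E\xi^2=1$,
\[
\E\,\xi f(\xi)-\E f'(\xi)=\E\,\xi\big[f(\xi)-f(0)-\xi f'(0)\big]-\E\big[f'(\xi)-f'(0)\big],
\]
and the right-hand side is at most $8n^2|c|\,\omega(|c|)$ in absolute value. Average over the other couplings, multiply by $N^{-(q+1)/2}$, and sum over $\bi$. The identity $\sum_\bi\sigma^1_\bi\sigma^\ell_\bi=N^qR_{1,\ell}^q$ then yields \eqref{eq:IBP}.

Now take $n=1$ and $F=1$ in \eqref{eq:IBP}. Multiplying by $\beta_q$ and summing over $q$ gives \eqref{eq:mean}. Since $\partial_{\beta_q}\Phi_{N,K}=N^{-1}\E\la X_q\ra$ and $\omega\le2$, we also get the first bound in \eqref{eq:cost}. Likewise $\frac d{ds}\Phi_{N,K}(s\beta)\le18s\|\beta\|^2$ for $s\in[0,1]$, which integrates to the last bound in \eqref{eq:cost}. The remaining inequality $\Phi_{N,K}(\beta)\ge\Phi_{N,K}(0)$ is Jensen's, as $X_\beta$ is centered. Here and in Section~\ref{sec:semi}, sums over $q$ and derivatives may be exchanged with $\E$ because the configuration space is finite and the series defining $X_\beta(\sigma)$ converges in $L^2$.
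\end{proof}

\end{document}
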